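\documentclass[10pt,aps,prx,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Risk}{\mathcal{R}}

\begin{document}

\title{Provable Late-Time Gains from Hardware Noise in Quantum Reservoir Computing with Neutral Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classifiers trained on a neutral-atom quantum reservoir have been observed to perform better with features from hardware than with features from noiseless emulation. Such gains are usually attributed to regularisation, which a tuned classical readout can often supply. In this work, we prove that shot-to-shot fluctuations of the Hamiltonian can give a gain that no readout can supply. We consider Rydberg arrays of any size and geometry, with data encoded in the local detunings, in the limit of late times and weak noise. For every task whose inputs have a density, the noise strictly lowers the test risk of every non-constant linear readout under any strictly convex loss. When the detuning window is narrow and there are fewer features than basis states, the separation is maximal. No classifier on finite-precision emulated features beats the majority class by more than $\varepsilon$, even with unlimited training data, while an affine function of the hardware features recovers the input to within $\varepsilon$. The cause is an interference term in the emulated features, which behaves as random noise and which the hardware averages away. The proofs rest on showing that the monodromy group of the Rydberg spectrum is the full symmetric group. We also derive the time-dependent compression of hardware features toward their mean, and give a sufficient condition for a gain at finite time.
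\end{abstract}

\maketitle

\section{Introduction}

Quantum reservoir computing (QRC) maps classical data to expectation values of an untrained quantum system and fits a classical readout to the result~\cite{fujii}. Neutral-atom processors are well suited to this scheme, since each input variable can set the detuning of one atom~\cite{kornjaca}. It is natural to treat a noiseless emulation of the reservoir as the standard that hardware should approach.

A recent experiment calls this view into question. Antoncich \textit{et al.}~\cite{antoncich} compared emulation with the processor \textit{Aquila} on a biomarker dataset of 108 patients. Hardware features often gave higher test accuracy and less variation across data splits. They were also compressed toward their mean, increasingly so at later times. The authors interpreted these findings as a sign of regularisation. Their evidence is statistical and concerns one dataset. It leaves open which tasks benefit, and whether classical processing of the emulated features would do as well.

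Existing theory also describes helpful noise mainly as a regulariser. Noise added to features acts as a Tikhonov penalty~\cite{bishop}, and finite sampling plays this role in quantum extreme learning machines~\cite{meyer}. Decoherence lowers measures of model complexity~\cite{bu,heyraud}. Zhang \textit{et al.}~\cite{zhang} balance reduced complexity against increased bias, and obtain an optimal noise level that can disappear for large samples. Xu \textit{et al.}~\cite{xu} prove that isotropic noise only rescales the regularisation constant of a support vector machine (SVM), so that its benefit vanishes under tuning. Dissipation can separately provide the fading memory needed for temporal tasks~\cite{sannia}, but this plays no role for static inputs. To our knowledge, no earlier result shows that a noisy Rydberg reservoir outperforms its noiseless emulation across all tasks, or against all readouts.

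In this study, we prove statements of both kinds in the limit of late times and weak noise. We consider noise that is constant during a shot and changes between shots. Doppler shifts, laser fluctuations and thermal displacements of the atoms are of this type. Such noise is known to drive expectation values toward their time averages~\cite{wurtz,kropf}. Our contribution is to determine what this does to learning.

We first show that the test risk of every linear readout is a non-increasing function of the noise strength, for every convex loss and every task whose inputs have a density (Theorem~\ref{thm:linear}). The decrease is strict for non-constant readouts and strictly convex losses, such as the logistic loss. The gain therefore survives tuning of the readout and does not disappear with more data.

We then consider arbitrary readouts, with the data encoded in a narrow window of detunings (Theorem~\ref{thm:all}). Here the emulated features, stored to any fixed precision, become almost independent of the label. The hardware features instead determine the input through an affine map. On a balanced, linearly separable task, the two test accuracies can be made arbitrarily close to $1/2$ and $1$. The condition on the array is met by one- and two-site observables at five equally spaced times whenever there are at least eight atoms.

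Both results require control of the interacting spectrum. Work on equilibration commonly assumes that the energy levels have no resonances~\cite{reimann,linden,mark}. Lee \textit{et al.}~\cite{lee} recently proved this at all orders for local Hamiltonians with generic coefficients. In a reservoir the drive and interactions are fixed, and only the detunings vary. We prove that varying the detunings alone generates every permutation of the levels (Lemma~\ref{lem:monodromy}). This excludes resonances, and also gives the information about eigenvectors needed to treat arbitrary readouts.

Section~\ref{methods} defines the reservoir, the noise model and the readouts. Section~\ref{results} proves the two theorems, compares hardware and emulated features, and discusses the limits of the analysis. Section~\ref{conclusion} concludes. The supporting lemmas are proved in the appendices. All results are analytical.

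\section{Materials \& Methods}
\label{methods}

\subsection{Learning Task}

A \emph{task} is a probability distribution of pairs $(x,y)\in[0,1]^k\times\{-1,1\}$ in which $x$ has a density. The dependence of the label $y$ on the input $x$ is arbitrary. Training and test samples are drawn independently from this distribution.

\subsection{Quantum Reservoir Encoding}

The reservoir has $k$ atoms and $N=2^k$ basis states $\ket{z}$, $z\in\{0,1\}^k$. Its Hamiltonian is
\begin{equation}
H(\Delta)=\frac{\Omega}{2}\sum_i X_i-\sum_i\Delta_i\hat n_i+\sum_{i<l}V_{il}\hat n_i\hat n_l ,
\label{eq:H}
\end{equation}
where $\hat n_i\ket{z}=z_i\ket{z}$ and $X_i$ flips atom $i$. We assume only that $\Omega>0$ and that $V_{il}=V_{li}>0$ for all pairs. The second condition holds for repulsive van der Waals interactions in any geometry. The input is encoded as
\begin{equation}
\Delta=\Delta_0+\delta\,x ,
\end{equation}
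with operating point $\Delta_0\in\mathbb{R}^k$ and window width $\delta>0$.

The atoms start in $\ket{0}=\ket{0\cdots0}$ and are measured at the times $j\tau$, $j=1,\dots,m$. The observables are $\hat n_T=\prod_{i\in T}\hat n_i$, where $T$ ranges over a family $\mathcal{T}$ of $p$ non-empty sets of atoms. This gives $d=mp$ features, each in $[0,1]$.

Reference~\cite{antoncich} uses $\delta=9\;\mathrm{rad}/\mu\mathrm{s}$, five times, and the observables $Z_i$ and $Z_iZ_l$. These are related to $\hat n_i$ and $\hat n_i\hat n_l$ by an invertible affine map, so that $p=k(k+1)/2$.

\subsection{Hardware Noise Model}

In each shot the hardware evolves under $H(\Delta)+\sigma K$, where
\begin{equation}
K=-\sum_i\xi_i\hat n_i+K'
\label{eq:K}
\end{equation}
is drawn afresh. The $\xi_i$ are independent standard Gaussians and represent Doppler shifts. The term $K'$ is any centred Gaussian Hermitian matrix independent of $\xi$, possibly zero. It can represent fluctuations of the Rabi frequency, the global detuning and the interactions.

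We measure the noise by the dimensionless strength $s=\sigma\tau$. Writing $U_t=e^{-it(H(\Delta)+\sigma K)}$, the features are
\begin{equation}
\phi^{s,\tau}_{jT}(\Delta)=\EE_K\bra{0}U_{j\tau}^\dagger\,\hat n_T\,U_{j\tau}\ket{0}.
\end{equation}
Noiseless emulation is the case $s=0$. We study the limit $\tau\to\infty$ at fixed $s$. It describes a weakly noisy device run for a time comparable to $1/\sigma$. Other error sources are discussed in Section~\ref{scope}.

\subsection{Model Evaluation and Comparison}

Hardware and emulation are always compared with the same array, encoding, observables and times. We consider two classes of readout.

\paragraph{Linear readouts.}
For weights $w=(w_1,\dots,w_m)\in\mathbb{R}^d$, with $w_j\in\mathbb{R}^p$, and a bias $w_0$, the test risk is
\begin{equation}
\Risk_{s,\tau}(w,w_0)=\EE\,\ell\big(w_0+w\cdot\phi^{s,\tau}(\Delta),\,y\big).
\end{equation}
The loss $\ell$ is finite and convex in its first argument. This covers logistic regression, linear SVMs and least squares.

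\paragraph{Arbitrary readouts.}
Features are stored by rounding each coordinate down to a multiple of some $q>0$, an operation we denote by $Q$. A readout is any deterministic or randomised function of the stored features. It may depend on any amount of independent training data, and on full knowledge of the task and the reservoir. This includes tree ensembles, nearest neighbours and kernel methods, with any hyperparameter search. In this comparison the emulator supplies exact expectation values before rounding, while the hardware supplies averages over $S$ shots at each time.

\section{Results and Discussion}
\label{results}

\subsection{Structure of the Quantum Features}

\subsubsection{Spectrum of the Reservoir}

Allow the detunings to be complex, and let $\mathcal{D}\subset\mathbb{C}^k$ be the set on which $H(\Delta)$ has a repeated eigenvalue. Away from $\mathcal{D}$, the eigenvalues $E_a$ and their rank-one spectral projectors $P_a$ are locally holomorphic. Continuing them around a closed loop permutes the levels. The permutations obtained in this way form the \emph{monodromy group}.

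\begin{lemma}
\label{lem:monodromy}
For every $\Omega>0$ and all $V_{il}>0$, the set $\mathcal{D}$ is the zero set of a non-zero polynomial, and the monodromy group is the full symmetric group on the $N$ levels.
\end{lemma}

The proof is in Appendix~\ref{app:monodromy}. In particular, the spectrum is simple for almost every real $\Delta$. At such points we order the levels as $E_1<\dots<E_N$ and choose real unit eigenvectors $\ket{E_a}$.

\subsubsection{Features from Emulation}

Define vectors $A_{ab}\in\mathbb{R}^p$ with components
\begin{equation}
A^T_{ab}=\bra{0}P_b\,\hat n_T\,P_a\ket{0}.
\end{equation}
For real $\Delta$ they satisfy $A_{ab}=A_{ba}$. The time-averaged features are $\bar\phi(\Delta)=\sum_aA_{aa}$. For phases $\theta=(\theta_1,\dots,\theta_{N-1})$ on the torus, with $\theta_N=0$, let
\begin{equation}
\psi_j(\Delta,\theta)=\bar\phi(\Delta)+\sum_{a\ne b}A_{ab}\,e^{-ij(\theta_a-\theta_b)}.
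\label{eq:psi}
\end{equation}
Expanding in eigenstates gives $\phi^{0,\tau}(\Delta)=\psi(\Delta,\theta^\tau)$, where $\theta^\tau_a=\tau(E_a-E_N)$ modulo $2\pi$. We call the sum in Eq.~\eqref{eq:psi} the \emph{interference term}.

The next lemma collects the consequences of Lemma~\ref{lem:monodromy} that we need. It is proved in Appendix~\ref{app:generic}.

\begin{lemma}
\label{lem:generic}
The following hold for almost every real $\Delta$.
\begin{enumerate}
\item[(a)] $\nabla_\Delta\sum_a\nu_aE_a\ne0$ for every non-zero $\nu\in\mathbb{Z}^N$ with $\sum_a\nu_a=0$.
\item[(b)] For every level $b$, any $p$ of the vectors $A_{ab}$, $a\ne b$, form a basis of $\mathbb{R}^p$.
\item[(c)] If $d\le N-1$, the derivative of $\theta\mapsto\psi(\Delta,\theta)$ has rank $d$ at almost every $\theta$.
\item[(d)] If $\mathcal{T}$ contains every single site, the $k\times k$ matrix $J_{il}=\partial\bar\phi_{\{i\}}/\partial\Delta_l$ is invertible.
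\end{enumerate}
\end{lemma}

By part (a), every combination of phases winds rapidly as the input changes. The phases then behave as fresh random variables for each sample, although the emulator is deterministic.

\begin{lemma}
\label{lem:phases}
For every task, $(\Delta,y,\theta^\tau)$ converges in distribution as $\tau\to\infty$ to $(\Delta,y,\theta)$, where $\theta$ is uniform on the torus and independent of $(\Delta,y)$.
\end{lemma}

This is an instance of the method of arbitrary functions~\cite{hopf}, and is proved in Appendix~\ref{app:limits}. From now on, $\theta$ denotes this uniform variable.

\subsubsection{Features from Hardware}

Weak noise acts mainly by shifting the energy levels. Define
\begin{align*}
\kappa_a&=\bra{E_a}K\ket{E_a}-\bra{E_N}K\ket{E_N},\\
v_{ab}&=\Var(\kappa_a-\kappa_b).
\end{align*}
The Hellmann--Feynman theorem and Eq.~\eqref{eq:K} give $v_{ab}\ge|\nabla(E_a-E_b)|^2$. By Lemma~\ref{lem:generic}(a), $v_{ab}>0$ for all $a\ne b$ and almost every $\Delta$. Averaging over the shifts gives
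\begin{align}
\psi^s_j(\Delta,\theta)&=\EE_K\,\psi_j(\Delta,\theta+s\kappa)\notag\\
&=\bar\phi+\sum_{a\ne b}A_{ab}\,e^{-ij(\theta_a-\theta_b)}\,e^{-j^2s^2v_{ab}/2}.
\label{eq:psis}
\end{align}

\begin{lemma}
\label{lem:dephasing}
Let $\Delta$ be real, and let $g>0$ be the smallest level spacing of $H(\Delta)$. For all $s\ge0$ and $\tau>0$,
\[
\big\|\phi^{s,\tau}(\Delta)-\psi^s(\Delta,\theta^\tau)\big\|_\infty
\le\frac{2s}{g\tau}\,\EE\big[\|K\|_F(1+ms\|K\|)\big].
\]
\end{lemma}

Here $\|\cdot\|_F$ is the Frobenius norm, and the proof is in Appendix~\ref{app:limits}. To leading order, the hardware leaves $\bar\phi$ unchanged and damps the interference term.

The maps $\psi^s$ are continuous wherever the spectrum is simple. Lemmas~\ref{lem:phases} and~\ref{lem:dephasing} and the continuous mapping theorem therefore give
\begin{equation}
\big(y,\phi^{0,\tau},\phi^{s,\tau}\big)\longrightarrow\big(y,\psi(\Delta,\theta),\psi^s(\Delta,\theta)\big)
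\label{eq:limit}
\end{equation}
in distribution as $\tau\to\infty$.

\subsection{Model Performance}

\subsubsection{With Linear Readouts}

Our first result holds for every array, every window width and every family of observables $\mathcal{T}$.

\begin{theorem}
\label{thm:linear}
Fix any task and any convex loss. As $\tau\to\infty$, the risk $\Risk_{s,\tau}$ converges, uniformly on bounded sets of $(w,w_0)$, to a limit $\Risk_s$. For every $(w,w_0)$ this limit is non-increasing in $s$. It is strictly decreasing if $\ell$ is strictly convex and $w\ne0$. For the squared loss,
\begin{align}
\Risk_s={}&\EE\Big(w_0+\sum_jw_j\cdot\bar\phi-y\Big)^2\notag\\
&+\sum_j\sum_{a\ne b}\EE\Big[(w_j\cdot A_{ab})^2\,e^{-j^2s^2v_{ab}}\Big].
\label{eq:square}
\end{align}
\end{theorem}

\begin{proof}
The features are bounded and $\ell$ is locally Lipschitz. Equation~\eqref{eq:limit} thus gives convergence to $\Risk_s=\EE\,\ell(w_0+w\cdot\psi^s,y)$. On a bounded set of readouts the risks share a Lipschitz constant, so the convergence is uniform.

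Let $0\le s'<s$ and $s''=(s^2-s'^2)^{1/2}$. Fix $(\Delta,y)$ and set $F(\theta)=w_0+w\cdot\psi^{s'}(\Delta,\theta)$. By Eq.~\eqref{eq:psis},
\[
w_0+w\cdot\psi^s(\Delta,\theta)=\EE_K F(\theta+s''\kappa).
\]
For each $\kappa$, the shifted phase $\theta+s''\kappa$ is again uniform. Jensen's inequality gives
\begin{equation}
\EE_\theta\,\ell\big(\EE_KF(\theta+s''\kappa),y\big)\le\EE_\theta\,\ell\big(F(\theta),y\big).
\label{eq:jensen}
\end{equation}
Averaging over $(\Delta,y)$ yields $\Risk_s\le\Risk_{s'}$.

The functions $e^{-ij(\theta_a-\theta_b)}$ with $j\ge1$ and $a\ne b$ are distinct non-trivial characters of the torus. They are therefore orthonormal and have mean zero. This proves Eq.~\eqref{eq:square}, and also shows that
\begin{multline*}
\EE_\theta\Var_KF(\theta+s''\kappa)\\
=\sum_j\sum_{a\ne b}(w_j\cdot A_{ab})^2\big(e^{-j^2s'^2v_{ab}}-e^{-j^2s^2v_{ab}}\big).
\end{multline*}
If $w\ne0$, Lemma~\ref{lem:generic}(b) makes some $w_j\cdot A_{ab}$ non-zero for almost every $\Delta$. Since $v_{ab}>0$, the variance is then positive on a set of phases of positive measure. For strictly convex $\ell$, inequality~\eqref{eq:jensen} is therefore strict for almost every $\Delta$.
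\end{proof}

The gain survives tuning. Fix a strictly convex loss, a compact set of readouts and any continuous penalty. Suppose that a minimiser of the penalised $\Risk_0$ has $w\ne0$. The same readout has strictly lower risk for every $s>0$. By uniform convergence, the best penalised risk on hardware is below the best in emulation for all large $\tau$, by an amount bounded away from zero.

The gain also survives estimation. With $S$ shots, each feature has mean absolute error at most $1/(2\sqrt S)$, so the risks change by $O(S^{-1/2})$. With $n$ training samples, the expected uniform deviation of empirical from true risk is $O(n^{-1/2})$~\cite{bartlett}. Neither bound depends on $\tau$.

The second line of Eq.~\eqref{eq:square} has the form of the penalty generated by feature noise~\cite{bishop}. Here it is largest for the \emph{emulator}, and it is paid on the test data. Hardware noise reduces it at no cost to the first line. This is consistent with the report that logistic regression and SVMs improved consistently on \textit{Aquila}~\cite{antoncich}.

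\subsubsection{With Arbitrary Readouts}

A nonlinear readout might be expected to undo the interference term. Our second result shows that this can be impossible.

\begin{theorem}
\label{thm:all}
Suppose that $\mathcal{T}$ contains every single site and that $d\le2^k-1$. For almost every $\Delta_0$ and every $\varepsilon\in(0,1)$, there is $\delta_0>0$ such that the following hold for each $0<\delta<\delta_0$.
\begin{enumerate}
\item[(i)] \emph{Emulation.} Fix any task and any $q>0$. For all large $\tau$, the pair $(y,Q(\phi^{0,\tau}))$ is within total variation distance $\varepsilon$ of a pair in which the features are independent of $y$. Every readout then has test error at least
\[
\min\{\Pr(y=1),\Pr(y=-1)\}-\varepsilon .
\]
\item[(ii)] \emph{Hardware.} There are $s_0,S_0,q_0>0$ and an affine map $L$, none depending on the task, with the following property. If $s\ge s_0$, $S\ge S_0$ and $q\le q_0$, then for all large $\tau$ the stored hardware features $\hat\phi$ satisfy
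\[
\Pr\big(\|L(\hat\phi)-x\|_\infty>\varepsilon\big)\le\varepsilon
\]
for every input $x$.
\end{enumerate}
\end{theorem}

The proof uses one further lemma, proved in Appendix~\ref{app:limits}. Let $\mu_\Delta$ be the distribution of $\psi(\Delta,\theta)$ at fixed $\Delta$.

\begin{lemma}
\label{lem:tv}
Suppose that $H(\Delta_0)$ has simple spectrum and that $\psi(\Delta_0,\cdot)$ has rank $d$ almost everywhere. Then $\mu_{\Delta_0}$ has a density, and $\mu_\Delta\to\mu_{\Delta_0}$ in total variation as $\Delta\to\Delta_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\Delta_0$ with simple spectrum at which Lemma~\ref{lem:generic} holds.

(i) By Lemma~\ref{lem:tv}, choose $\delta_0$ so that $\mu_\Delta$ is within $\varepsilon/2$ of $\mu_{\Delta_0}$ throughout the window. The distribution of $(y,\psi(\Delta,\theta))$ is then within $\varepsilon/2$ of the product of the label distribution and $\mu_{\Delta_0}$. Applying $Q$ cannot increase this distance.

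The discontinuities of $Q$ form a Lebesgue-null set. By Lemmas~\ref{lem:generic}(c) and~\ref{lem:tv}, $\psi(\Delta,\theta)$ has a density, so it avoids this set almost surely. Equation~\eqref{eq:limit} therefore gives $(y,Q(\phi^{0,\tau}))\to(y,Q(\psi))$ in distribution. These variables take finitely many values, so they also converge in total variation. This proves the first claim.

If the features are independent of $y$, the error of any readout lies between the two class probabilities. The second claim follows by conditioning on the training data.

(ii) Choose a closed ball around $\Delta_0$ on which all level spacings are at least some $g>0$ and all $v_{ab}$ with $a\ne b$ are at least some $v>0$. Shrink $\delta_0$ so that the window lies in this ball. Let $f(\Delta)\in\mathbb{R}^k$ be the single-site part of $\bar\phi(\Delta)$. Let $\hat f$ be the single-site part of $\hat\phi$ at time $\tau$.

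We have $\sum_{a,b}|A^T_{ab}|\le(\sum_a|\langle E_a|0\rangle|)^2\le N$. Equation~\eqref{eq:psis}, Lemma~\ref{lem:dephasing} and Hoeffding's inequality show that, with probability at least $1-\varepsilon$, $\|\hat f-f(\Delta)\|_\infty$ is at most
\begin{equation}
\eta=Ne^{-s^2v/2}+\frac{Cs(1+s)}{\tau}+\sqrt{\frac{\ln(2k/\varepsilon)}{2S}}+q .
\end{equation}
The constant $C$ depends only on $g$, $m$ and the distribution of $K$. Using Lemma~\ref{lem:generic}(d), define
\[
L(\hat\phi)=\delta^{-1}J(\Delta_0)^{-1}\big(\hat f-f(\Delta_0)\big).
\]
Taylor's theorem gives $\|L(\hat\phi)-x\|_\infty\le C'(\delta+\eta/\delta)$, where $C'$ depends only on the array and the ball. Shrink $\delta_0$ so that $C'\delta_0\le\varepsilon/2$. For each $\delta<\delta_0$, choose $s_0$, $S_0$, $q_0$ and then $\tau$ so that $C'\eta/\delta\le\varepsilon/2$.
\end{proof}

For one- and two-site observables at five times, the condition $d\le2^k-1$ reads $5k(k+1)/2\le2^k-1$. It holds for all $k\ge8$, which includes the arrays of 8 to 14 atoms considered in Ref.~\cite{antoncich}. With a single measurement time it holds for every $k$.

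Theorem~\ref{thm:all} yields both a higher mean accuracy and a lower variability.

\begin{corollary}
\label{cor:gap}
In the setting of Theorem~\ref{thm:all}, consider a balanced task with $y(u\cdot x+u_0)\ge\gamma>0$ almost surely, where $\|u\|_1=1$. For each $\varepsilon\in(0,1/2)$ there is a sample size $n$, depending only on $d$ and $\varepsilon$, and a choice of $\delta$, $s$, $S$ and $q$ such that the following hold for all large $\tau$.

A linear classifier that minimises the training error on $n$ hardware samples has expected test accuracy at least $1-\varepsilon$. Every readout of the emulated features has accuracy within $\varepsilon$ of $1/2$. The accuracy measured on $n'$ fresh test samples has variance at most $\varepsilon$ on hardware, and at least $(1/4-\varepsilon^2)/n'$ in emulation.
\end{corollary}

\begin{proof}
Half-spaces in $\mathbb{R}^d$ have VC dimension $d+1$. Hence there is $n=n(d,\varepsilon)$ such that, for every linearly separable distribution, any half-space consistent with $n$ samples has expected error at most $\varepsilon/2$~\cite{blumer}. Apply Theorem~\ref{thm:all} with $\varepsilon'=\min\{\gamma/2,\varepsilon/(2n+2)\}$.

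Call a hardware sample good if $\|L(\hat\phi)-x\|_\infty\le\varepsilon'$. Good samples are classified correctly by the sign of $u\cdot L(\hat\phi)+u_0$. The $n$ training samples and one test sample are all good with probability at least $1-\varepsilon/2$. Conditioned on this event, they are independent samples of a separable distribution. The expected error is thus at most $\varepsilon$. The fraction of test errors lies in $[0,1]$, so its variance is at most its mean.

In emulation, part (i) places the error probability of every trained readout within $\varepsilon$ of $1/2$. Given the trained readout, the test errors are independent Bernoulli variables, and the law of total variance gives the last bound.
\end{proof}

In this regime, the hardware features cannot be imitated by compressing the stored emulated features, adding noise to them, or transforming them in any other way. Any such operation would be part of a readout. The mechanism therefore differs from the rescaling identified in Ref.~\cite{xu}. Each hardware feature averages over many slightly different Hamiltonians, while an emulated feature samples only one.

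\subsubsection{At Finite Evolution Time}

For detuning noise alone, the Jensen argument also gives a bound with no limit in $\tau$. Let $\varrho_y(\Delta)$ be the joint density of the detunings and the label. Let $F(\Delta)=w_0+w\cdot\phi^{0,\tau}(\Delta)$ be the output of a linear readout in emulation.

\begin{proposition}
\label{prop:finite}
Suppose that $K'=0$ and that $B=\sum_y\|\nabla^2\varrho_y\|_{L^1}$ is finite, where $\nabla^2$ is the Laplacian on $\mathbb{R}^k$. Suppose also that $0\le\ell\le M$ and $\ell''\ge c>0$ on the interval $[w_0-\|w\|_1,w_0+\|w\|_1]$. Then, for all $\tau$ and $\sigma$,
\[
\Risk_{\sigma\tau,\tau}-\Risk_{0,\tau}\le\frac{MB\sigma^2}{4}-\frac c2\,\EE\Var_\xi F(\Delta+\sigma\xi).
\]
In particular, all sufficiently weak noise lowers the risk if $\EE|\nabla F|^2>MB/(2c)$.
\end{proposition}

\begin{proof}
The hardware output is $\EE_\xi F(\Delta+\sigma\xi)$. By strong convexity,
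\[
\ell(\EE_\xi F,y)\le\EE_\xi\,\ell(F,y)-\tfrac c2\Var_\xi F .
\]
The average of the first term on the right is the emulator risk with $\varrho_y$ replaced by $e^{\sigma^2\nabla^2/2}\varrho_y$. The heat semigroup contracts $L^1$, so the two densities differ by at most $\frac12\sigma^2\|\nabla^2\varrho_y\|_{L^1}$ in $L^1$. Their difference integrates to zero and $|\ell-M/2|\le M/2$, which gives the bound. At fixed $\tau$, all derivatives of $F$ are bounded by Duhamel's formula. Hence $\EE\Var_\xi F=\sigma^2\EE|\nabla F|^2+o(\sigma^2)$.
\end{proof}

Noise thus helps whenever the readout varies with the input rapidly enough compared with the class densities. Only the left-hand side of the criterion involves the reservoir dynamics. A related correspondence between dephasing and input smoothing has been used to certify robustness of gate-based encodings~\cite{saxena}.

\subsection{Comparison of Hardware and Emulated Quantum Features}

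Reference~\cite{antoncich} regresses the residual, hardware minus emulation, on the emulated feature. The slope is negative, and both its magnitude and the coefficient of determination $R^2$ grow with time. We can compute these quantities in the limit of Eq.~\eqref{eq:limit}, with exact expectation values.

Fix a feature $(j,T)$ and let $\chi_{ab}=e^{-j^2s^2v_{ab}/2}$. For $r=0,1,2$, define
\[
\Lambda_r=\frac{\sum_{a\ne b}\EE\big[(A^T_{ab})^2(1-\chi_{ab})^r\big]}{\Var\bar\phi_T+\sum_{a\ne b}\EE\big[(A^T_{ab})^2\big]} .
\]
Here $\Lambda_0$ is the fraction of the emulated variance due to interference. It is positive by Lemma~\ref{lem:generic}(b).

\begin{proposition}
\label{prop:regression}
For $s>0$ and $\tau\to\infty$, the residual has mean zero, the regression slope is $-\Lambda_1$, and $R^2=\Lambda_1^2/\Lambda_2$. The magnitude of the slope increases strictly with $js$, and
\begin{equation}
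|\mathrm{slope}|\le R^2\le\Lambda_0 .
\label{eq:test}
\end{equation}
Both $|\mathrm{slope}|$ and $R^2$ tend to $\Lambda_0$ as $js\to\infty$.
\end{proposition}

\begin{proof}
The features are bounded, so Eq.~\eqref{eq:limit} gives convergence of their moments. The limiting residual is $-\sum_{a\ne b}A^T_{ab}(1-\chi_{ab})e^{-ij(\theta_a-\theta_b)}$. By orthonormality of the characters, the emulated variance is the denominator of $\Lambda_r$. In units of this variance, the covariance of the residual with the emulated feature is $-\Lambda_1$, and its variance is $\Lambda_2$. Equation~\eqref{eq:test} follows from $\Lambda_2\le\Lambda_1$ and the Cauchy--Schwarz inequality $\Lambda_1^2\le\Lambda_0\Lambda_2$. Finally, each $\chi_{ab}$ decreases strictly to zero with $js$.
\end{proof}

Since $js$ is $\sigma$ times the evolution time, the model produces a compression toward the mean that strengthens with time. In this model the compression is a by-product of removing the interference term. The limiting relation $R^2=|\mathrm{slope}|$ has no free parameters. It distinguishes the mechanism from a uniform contraction of the features, for which $R^2=1$ at every non-zero slope. A test on data would need to correct for sampling and readout errors.

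\subsection{Other Errors and Limitations}
\label{scope}

Independent readout errors, with false-positive and false-negative rates summing to less than one, apply an invertible affine map to the one- and two-site features. A linear readout can absorb this map.

Markovian decoherence can be treated as a perturbation. If the dissipator has induced trace norm $\Gamma$, Duhamel's formula shows that each feature changes by at most $\Gamma m\tau/2$. The strict gains above persist when this quantity is small enough. They therefore concern devices in which shot-to-shot fluctuations dominate. They do not imply that other kinds of noise are helpful.

Theorems~\ref{thm:linear} and~\ref{thm:all} are asymptotic, and we have not bounded the time at which they take effect. This time may grow rapidly with the number of atoms. In Theorem~\ref{thm:all}(i) it also depends on the precision $q$, and the theorem says nothing about unlimited precision at a fixed time. The requirement of a density also excludes discrete input variables.

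In particular, we do not claim that the $4\;\mu\mathrm{s}$ experiment of Ref.~\cite{antoncich} lies in the asymptotic regime, or that its window is narrow. Proposition~\ref{prop:finite} is the statement that holds at finite times, and Eq.~\eqref{eq:test} offers a check of the mechanism.

Finally, the gain is relative to noiseless emulation of the same protocol, and is not a quantum advantage. An emulator can obtain it by averaging over $K$ before storing its features. In Theorem~\ref{thm:all}(ii) the hardware recovers the raw input, and no feature map can carry more information about the label than that input does.

\section{Conclusion}
\label{conclusion}

In this work, we gave conditions under which a noisy neutral-atom reservoir provably outperforms its noiseless emulation. At late times, the interference term in the emulated features acts as noise whose phases are independent of the data. Weak shot-to-shot fluctuations damp this term and preserve the time-averaged signal.

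For linear readouts with strictly convex losses, the resulting gain holds for every task whose inputs have a density, and it persists under tuning. For narrow detuning windows and fewer features than basis states, it holds against every readout and can span the full range from chance to perfect accuracy. A hardware gain therefore need not be a form of regularisation. It can reflect information about the label that the stored emulated features lack.

These results suggest that hardware should be benchmarked against an emulator averaged over small parameter fluctuations, as well as a noiseless one. Explicit convergence rates, and a comparison of arbitrary readouts for wide detuning windows, remain open.

\clearpage
\appendix
\onecolumngrid
\section*{Appendices}

\section{Monodromy of the Rydberg Spectrum}
\label{app:monodromy}

Here we prove Lemma~\ref{lem:monodromy}. We label the levels at large detuning, construct loops that flip one atom conditionally on the others, and show that these loops generate every permutation.

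\paragraph{Labelling the levels.}
Write $H(\Delta)=-\sum_i\Delta_i\hat n_i+W$, where $W=H(0)$, and define
\[
\mathcal{C}=\big\{\Delta\in\mathbb{C}^k:\ |\Delta\cdot(z-z')|>4\|W\|\ \text{ for all } z\ne z'\big\}.
\]
For $\Delta\in\mathcal{C}$, the closed discs of radius $\|W\|$ centred at the points $-\Delta\cdot z$ are disjoint. By the Bauer--Fike theorem, they contain the spectrum of $-\sum_i\Delta_i\hat n_i+rW$ for every $r\in[0,1]$. By continuity in $r$, each disc contains exactly one eigenvalue of $H(\Delta)$, which we label by $z$.

This labelling is continuous and single-valued on $\mathcal{C}$. The spectrum is simple there, so the discriminant of the characteristic polynomial is a non-zero polynomial in $\Delta$. Its zero set is $\mathcal{D}$, and $\mathbb{C}^k\setminus\mathcal{D}$ is therefore connected.

The set $\mathcal{C}$ is also path connected. Any two of its points can be joined by a path that avoids the complex hyperplanes $\Delta\cdot(z-z')=0$. After multiplication by a large positive number $\lambda$, this path lies in $\mathcal{C}$. So do the segments joining each endpoint $\Delta$ to $\lambda\Delta$.

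A loop based at any point of $\mathcal{C}$ can thus be moved to a fixed base point without changing its action on the labels. We may regard the monodromy group $G$ as a group of permutations of $\{0,1\}^k$.

\paragraph{Conditional flips.}
Fix an atom $i$, and let $h_i(z)=\sum_{l\ne i}V_{il}z_l$ be the interaction shift that it feels in state $z$. For each value $h$ taken by $h_i$, let $\pi_{i,h}$ be the permutation that flips $z_i$ when $h_i(z)=h$ and fixes all other strings. We claim that $\pi_{i,h}\in G$.

Set $\Delta_i=u$ and $\Delta_l=\lambda2^l$ for $l\ne i$, with $\lambda>0$ large. Then $H=\lambda D+W-u\hat n_i$, where $D=-\sum_{l\ne i}2^l\hat n_l$. Each eigenspace of $D$ is two-dimensional, and is specified by the bits $z'$ of the atoms other than $i$. On this eigenspace, $W-u\hat n_i$ compresses to
\[
I(z')\,\mathbb{I}+\begin{pmatrix}0&\Omega/2\\ \Omega/2&h_i(z')-u\end{pmatrix},
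\]
where $I(z')$ is the interaction energy of the other atoms. Degenerate perturbation theory~\cite{kato} gives the corresponding eigenvalues of $H$ as
\begin{equation}
\lambda D(z')+I(z')+\frac{h_i(z')-u}{2}\pm\frac12\sqrt{\big(u-h_i(z')\big)^2+\Omega^2}+O(\lambda^{-1}).
\label{eq:block}
\end{equation}
The error is uniform for $u$ in any compact set that avoids the branch points $h_i(z')\pm\mathrm{i}\Omega$.

Choose a loop in the $u$-plane that starts at a real point $u_0>4\|W\|$ and avoids all branch points. Let it wind once around $h+\mathrm{i}\Omega$ and zero times around every other branch point. For large $\lambda$, the starting point lies in $\mathcal{C}$. The two eigenvalues in Eq.~\eqref{eq:block} are then those whose labels extend $z'$.

Along the loop, eigenvalues with different $z'$ are separated by a distance of order $\lambda$. The two eigenvalues with the same $z'$ are separated by an amount bounded away from zero. The loop therefore avoids $\mathcal{D}$, and it exchanges a pair exactly when the square root changes sign. This happens exactly when $h_i(z')=h$, which proves the claim.

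\paragraph{Generating all permutations.}
Let $e_i$ be the string with a single excitation at atom $i$. Since all $V_{il}$ are positive, $h_i(z)=0$ only for $z=0$ and $z=e_i$. Hence $\pi_{i,0}$ is the transposition $(0\ e_i)$.

Now suppose that $(0\ z)\in G$ for some $z\ne0$, and that $z_i=0$. Then $h=h_i(z)>0$, so $\pi_{i,h}$ fixes $0$ and sends $z$ to $z+e_i$. It follows that
\[
\pi_{i,h}\,(0\ z)\,\pi_{i,h}^{-1}=(0\ \ z+e_i)\in G .
\]
By induction on the number of excitations, $G$ contains $(0\ z)$ for every $z\ne0$. These transpositions generate the full symmetric group. \qed

\section{Generic Properties of the Feature Map}
\label{app:generic}

Here we prove Lemma~\ref{lem:generic}. We use two standard facts. A non-zero real-analytic function on a connected open set vanishes only on a null set. A holomorphic function that vanishes on an open piece of $\mathbb{R}^k$ vanishes on a complex neighbourhood of that piece. Together they show that a non-zero holomorphic function on $\mathbb{C}^k\setminus\mathcal{D}$ is non-zero at almost every real point.

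\paragraph{Energy combinations, part (a).}
Suppose that $\sum_a\nu_aE_a$ is constant on an open subset of $\mathbb{R}^k\setminus\mathcal{D}$. Continue this identity around a loop that transposes levels $a$ and $b$, which exists by Lemma~\ref{lem:monodromy}. Subtracting the two identities gives $(\nu_a-\nu_b)(E_a-E_b)=0$. All the $\nu_a$ are therefore equal, and they vanish if their sum does.

For non-zero $\nu$ with zero sum, $\sum_a\nu_aE_a$ is thus real-analytic and non-constant on each component of $\mathbb{R}^k\setminus\mathcal{D}$. Its gradient vanishes only on a null set. A countable union over $\nu$ completes the proof.

\paragraph{Interference amplitudes, part (b).}
We adapt the uniform position argument of algebraic geometry~\cite{harris}. Let $F$ be a polynomial in the entries of $P_1,\dots,P_N$. Suppose that it is non-zero at one point of $\mathbb{C}^k\setminus\mathcal{D}$, for one ordering of the levels. By Lemma~\ref{lem:monodromy}, its $N!$ reorderings are analytic continuations of one another, so none vanishes identically. Their product is single-valued and holomorphic on $\mathbb{C}^k\setminus\mathcal{D}$, and is not identically zero. Hence, for almost every real $\Delta$, $F$ is non-zero for \emph{every} ordering.

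For real $\Delta$, the off-diagonal entries of $H$ are non-negative and connect all basis states. By the Perron--Frobenius theorem, the top eigenvector $\ket{E_N}$ can be chosen with all components positive. Applying the argument above to $F=\bra{0}P_N\ket{0}$ shows that all overlaps $c_a=\langle E_a|0\rangle$ are non-zero for almost every $\Delta$. Fix one such point.

Suppose that $w\in\mathbb{R}^p$ is orthogonal to $A_{aN}$ for all $a<N$, and let $O=\sum_Tw_T\hat n_T$. Since $w\cdot A_{aN}=c_ac_N\bra{E_N}O\ket{E_a}$, the vector $O\ket{E_N}$ is proportional to $\ket{E_N}$. The operator $O$ is diagonal and $\ket{E_N}$ has no zero component, so $O$ is a multiple of the identity. As $O\ket{0}=0$, we have $O=0$. The operators $\hat n_T$ are linearly independent, so $w=0$.

Some $p$ of the vectors $A_{aN}$, $a<N$, therefore have a non-zero determinant at this point. Taking $F$ to be this determinant proves (b).

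\paragraph{Rank in the phases, part (c).}
Fix $\Delta$ at which (b) holds. Put $\zeta_a=e^{-i\theta_a}$, so that $\zeta_N=1$. Up to a constant factor, the derivative of $\psi_j$ with respect to $\theta_a$ is
\[
\zeta_a\frac{\partial\psi_j}{\partial\zeta_a}=j\sum_{b\ne a}A_{ab}\Big[(\zeta_a/\zeta_b)^j-(\zeta_b/\zeta_a)^j\Big].
\]
Since $mp\le N-1$, we can choose disjoint sets $I_1,\dots,I_m\subset\{1,\dots,N-1\}$, each of size $p$. Consider the $d\times d$ minor of the derivative with columns in their union. It is a Laurent polynomial in $\zeta$, and we evaluate it away from the torus.

Set $\zeta_a=\lambda l$ for $a\in I_l$, and $\zeta_a=\lambda$ for the remaining $a<N$. Divide the rows belonging to time $j$ by $j\lambda^j$, and let $\lambda\to\infty$. Only the term $b=N$ survives, and the $(j,l)$ block of the matrix tends to $l^jB_l$. Here $B_l$ is the $p\times p$ matrix with columns $A_{aN}$, $a\in I_l$. The limiting matrix is therefore
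\[
\big[(l^j)_{j,l=1}^m\otimes\mathbb{I}_p\big]\operatorname{diag}(B_1,\dots,B_m).
\]
The first factor is invertible, since $(l^j)$ is a Vandermonde matrix with distinct non-zero nodes. The second is invertible by (b). The minor is thus a non-zero Laurent polynomial. On the torus it is a non-zero trigonometric polynomial, and so is non-zero almost everywhere.

\paragraph{Time-averaged features, part (d).}
The function
\[
\bar\phi_{\{i\}}=\sum_a\bra{0}P_a\ket{0}\operatorname{Tr}(\hat n_iP_a)
\]
is symmetric in the levels. It is therefore single-valued and holomorphic on $\mathbb{C}^k\setminus\mathcal{D}$, and it suffices to show that $\det J$ is non-zero somewhere.

Let $\Delta=\lambda u$, where $u$ ranges over a small closed complex ball on which $u\cdot(z-z')\ne0$ for all $z\ne z'$. Use the labels of Appendix~\ref{app:monodromy}. Non-degenerate perturbation theory in $1/\lambda$ gives, uniformly in $u$,
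\begin{align*}
\bra{0}P_0\ket{0}&=1+O(\lambda^{-2}),&
\operatorname{Tr}(\hat n_iP_0)&=\frac{\Omega^2}{4\lambda^2u_i^2}+O(\lambda^{-3}),\\
\bra{0}P_{e_l}\ket{0}&=\frac{\Omega^2}{4\lambda^2u_l^2}+O(\lambda^{-3}),&
\operatorname{Tr}(\hat n_iP_{e_l})&=\delta_{il}+O(\lambda^{-2}).
\end{align*}
Strings with two or more excitations contribute $O(\lambda^{-4})$. Hence $\lambda^2\bar\phi_{\{i\}}(\lambda u)\to\Omega^2/(2u_i^2)$ uniformly on the ball. By Cauchy's estimates, the Jacobian in $u$ at the centre converges to $\operatorname{diag}(-\Omega^2/u_i^3)$, which is invertible. So $\det J\ne0$ there for large $\lambda$. \qed

\section{Late-Time Limit of the Quantum Features}
\label{app:limits}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
It suffices to prove convergence of the Fourier transforms. A non-trivial character of the torus, evaluated at $\theta^\tau$, has the form $e^{i\tau G_\nu(\Delta)}$. Here $G_\nu=\sum_a\nu_aE_a$, and $\nu$ is a non-zero integer vector with zero sum. We must show that
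\[
\int e^{iu\cdot\Delta}\,e^{i\tau G_\nu(\Delta)}\,\varrho_y(\Delta)\,d\Delta\longrightarrow0
\]
for each $u\in\mathbb{R}^k$ and each label $y$.

By Lemma~\ref{lem:generic}(a), $G_\nu$ can be used as a local coordinate near almost every point. The preimage under $G_\nu$ of a null set is therefore null. The image under $G_\nu$ of the complex measure $e^{iu\cdot\Delta}\varrho_y\,d\Delta$ thus has an integrable density on $\mathbb{R}$. The integral is the Fourier transform of this density at $\tau$, and it tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dephasing}]
We use a standard integration by parts; see Ref.~\cite{burgarth} for general bounds of this type. Fix $K$, and let $K_{\mathrm d}=\sum_aP_aKP_a$ and $\tilde U_t=e^{-it(H+\sigma K_{\mathrm d})}$. Since $K_{\mathrm d}$ commutes with $H$,
\[
\bra{0}\tilde U_{j\tau}^\dagger\,\hat n_T\,\tilde U_{j\tau}\ket{0}=\psi_{jT}(\Delta,\theta^\tau+s\kappa).
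\]
Define $Y=\sum_{a\ne b}P_aKP_b/(E_a-E_b)$. Then $[H,Y]=K-K_{\mathrm d}$ and $\|Y\|\le\|K\|_F/g$. The terms of first order in $\sigma$ cancel in the derivative
\[
\frac{d}{dt}\Big[\tilde U_t^\dagger(1+\sigma Y)U_t\Big]=i\sigma^2\,\tilde U_t^\dagger\,(K_{\mathrm d}Y-YK)\,U_t .
\]
Integrating from $0$ to $t$ and using $\|K_{\mathrm d}\|\le\|K\|$ gives
\[
\|U_t-\tilde U_t\|=\|\tilde U_t^\dagger U_t-1\|\le2\sigma\|Y\|\,\big(1+\sigma t\|K\|\big).
\]
Because $\|\hat n_T-\frac12\|=\frac12$, the expectation values of $\hat n_T$ under the two evolutions differ by at most $\|U_t-\tilde U_t\|$. Substituting $\sigma=s/\tau$ and $t\le m\tau$, and averaging over $K$, proves the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
This is a special case of known results on images of measures~\cite{alexandrova}, and we include the short argument. The map $\psi$ is smooth in $(\Delta,\theta)$ for $\Delta$ near $\Delta_0$. Near a point $\theta$ of rank $d$, choose $N-1-d$ of the phase coordinates, denoted $\theta''$, such that
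\[
\Phi_\Delta(\theta)=\big(\psi(\Delta,\theta),\theta''\big)
\]
has an invertible derivative at $\Delta_0$. Apply the inverse function theorem to $(\Delta,\theta)\mapsto(\Delta,\Phi_\Delta(\theta))$. This gives a neighbourhood of $\theta$ on which $\Phi_\Delta$ is a diffeomorphism for all $\Delta$ near $\Delta_0$, with an inverse that is jointly smooth. Countably many such neighbourhoods cover almost all of the torus, so $\mu_{\Delta_0}$ has a density.

Given $\eta>0$, choose finitely many of these neighbourhoods, and continuous functions $\omega_r\ge0$ compactly supported in them, such that $\sum_r\omega_r\le1$ and $\EE_\theta\sum_r\omega_r\ge1-\eta$. The image of $\omega_r\,d\theta$ under $\Phi_\Delta$ has density
\[
(\omega_r\circ\Phi_\Delta^{-1})\,\big|\det D\Phi_\Delta^{-1}\big| .
\]
This density is jointly continuous in $\Delta$ and its argument, and is supported in a fixed compact set. It is therefore continuous in $\Delta$ with respect to the $L^1$ norm. Discarding the coordinates $\theta''$ cannot increase an $L^1$ distance. The part of the uniform measure not covered by the $\omega_r$ has mass at most $\eta$, so
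\[
\limsup_{\Delta\to\Delta_0}\operatorname{TV}(\mu_\Delta,\mu_{\Delta_0})\le\eta .
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
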